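\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\cross}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Knots with prescribed compressible thin levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given the widths of the thin levels of a knot in thin position, we determine exactly which sets of these levels can be compressible. In particular, there are knots with arbitrarily many thin levels, all but one of which compress in every thin position. We also produce thin levels with disjoint compressing disks on opposite sides.
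\end{abstract}

\maketitle

\section{Introduction}

Gabai introduced thin position in his work on Property R \cite{Ga}, and much of its later success comes from the surfaces it produces. A knot in thin position is either in bridge position or has thin levels, and one would like these spheres to be incompressible in the knot exterior. Thompson proved that compressing a thin level as far as possible yields an essential planar surface \cite{Th}; see also \cite{HK}. Wu proved that a thin level of least width is already incompressible \cite{Wu}, and Tomova extended this to thin levels with two more punctures \cite{To}.

In the other direction, Blair and Zupan found infinitely many knots that have a thin position with two thin levels, of widths $4$ and $8$, the wider of which is compressible \cite{BZ}. Between these results lies a problem posed by Howards, Rieck and Schultens \cite{HRS}.

\begin{question}
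Which thin levels of a knot in thin position can be compressible?
\end{question}

We give a complete answer in terms of the widths of the thin levels. Suppose that a position of a knot has thin levels $P_1,\dots,P_n$, listed from bottom to top. Its \emph{pattern} is $(b_1,\dots,b_n;C)$, where $b_j$ is the width of $P_j$ and $C$ is the set of $j$ for which $P_j$ is compressible. A \emph{run} of $C$ is a maximal nonempty set of consecutive integers in $C$. Its \emph{neighbors} are the elements of $\{1,\dots,n\}$ immediately before and after it.

\begin{theorem}\label{main}
Let $b_1,\dots,b_n$ be positive even integers and let $C\subset\{1,\dots,n\}$. Some knot has a thin position with pattern $(b_1,\dots,b_n;C)$ if and only if
\begin{equation}\tag{$*$}\label{star}
\text{every run $R$ of $C$ has a neighbor $i$ with $4\le b_i\le b_j-4$ for all $j\in R$.}
\end{equation}
In that case there are infinitely many such knots. If in addition every $b_j$ is at least $4$, the knots can be chosen to be prime and to have this pattern in every thin position, up to turning the position upside down.
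\end{theorem}

Condition \eqref{star} contains the two incompressibility theorems above, and its necessity follows from the methods of Wu and Tomova. The main content of Theorem \ref{main} is that there is no other obstruction. The examples of \cite{BZ} realize the pattern $(8,4;\{1\})$. We know of no earlier thin position that was shown to have two compressible thin levels.

A sphere is \emph{strongly compressible} if it has disjoint compressing disks on opposite sides. Tomova studied how such disks would have to be placed for a thin level \cite{To}. We show that they occur.

\begin{theorem}\label{main2}
For each $n\ge2$ there are infinitely many prime knots $K$ such that
\begin{itemize}
\item every thin position of $K$ has $n$ thin levels, of which $n-1$ are compressible, and
\item some thin position of $K$ has $n-2$ strongly compressible thin levels.
\end{itemize}
Neither count can be exceeded by a thin position with $n$ thin levels.
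\end{theorem}

As in \cite{BT,BZ}, our knots are assembled from pieces with high distance bridge spheres. The pieces are arranged along a tree. He and Taylor \cite{HT} use such trees to determine bridge number and the Taylor--Tomova width, for which the spheres need not be concentric. To determine Gabai's width one must also decide in what order the pieces appear and which strands run alongside them. Our approach is to let the bridge numbers of the pieces grow very rapidly. The largest bridge sphere is then forced to be a level of any thin position. We cut along it, erase strands, and repeat, so that an induction replaces the case analysis of \cite{BZ}. The price is that our thick levels are very wide. We do not classify the possible thick widths, which are subject to further restrictions (Remark \ref{thick}), or the sides to which the levels compress.

Section \ref{prelim} fixes notation, and Section \ref{restrict} proves that \eqref{star} is necessary. Section \ref{distance} compares a high distance sphere with the levels of an arbitrary position. We construct the knots in Section \ref{construct}, find their thin positions in Section \ref{thin}, and deduce both theorems in Section \ref{final}.

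\section{Preliminaries}\label{prelim}

A \emph{pair} $(N,\tau)$ consists of the complement $N$ of finitely many open balls in $S^3$ and a properly embedded compact $1$-manifold $\tau$ that meets each boundary sphere in an even number of points. It is a \emph{tangle} if $N$ is a ball and $\tau$ is a nonempty union of arcs, called \emph{strands}. The points in which a surface $S$ meets $\tau$ are its \emph{punctures}, and $|S|$ is their number. For a sphere this number is even. Isotopies of surfaces are understood to keep them transverse to $\tau$.

A disk is \emph{small} if it has at most one puncture and its boundary misses $\tau$. A curve in a punctured sphere $S$ is \emph{essential} if it bounds no small disk in $S$. A \emph{c-disk} for $S$ is a small disk that meets $S$ exactly in its boundary, an essential curve. An unpunctured c-disk is a \emph{compressing disk}. The terms \emph{compressible}, \emph{incompressible} and \emph{c-incompressible} have the corresponding meanings.

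By parity, two small disks with the same boundary have equally many punctures. Hence surgering a small disk along another small disk yields a small disk with the same boundary and the same number of punctures, together with a sphere having at most two punctures. Surgering a sphere $F$ along a small disk yields two spheres with
\begin{equation}\label{surg}
|F'|\le|F|,\qquad |F''|\le |F|,\qquad |F'|+|F''|\le|F|+2 .
\end{equation}
If $F$ meets a sphere $S$ transversely, surgery along innermost disks of $S$ removes all curves of $F\cap S$ that are inessential in $S$.

Fix a Morse function $h:S^3\to\R$ with two critical points, the \emph{poles}. Its level spheres are called \emph{levels}. A \emph{position} of a knot or tangle is a homeomorphic copy of it, lying in $S^3$ or in a ball $h^{-1}[r,\infty)$ respectively, which misses the poles, is transverse to the boundary, and on which $h$ is Morse with distinct critical values. The \emph{width} of a regular level $P$ is $|P|$. The level is \emph{thin} if the nearest critical points are a maximum below it and a minimum above it, and \emph{thick} in the opposite case.

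Let $\alpha$ and $\beta$ be unions of components of the part of a position between two regular levels. Write $|\beta|_t$ for the number of points of $\beta$ at height $t$, and $c(\alpha)$ for the number of critical points of $\alpha$. For $\lambda\ge0$, put
\[
\cross\alpha\beta=\sum_{p}|\beta|_{h(p)},\qquad w(\alpha)=\cross\alpha\alpha,\qquad w_\lambda(\alpha)=w(\alpha)+\lambda\,c(\alpha),
\]
where $p$ runs over the critical points of $\alpha$. The number of points on a critical level is the average of the widths just above and below it. So for a position $k$ of a knot, $w(k)$ is Gabai's width, and $k$ is a \emph{thin position} if it minimizes $w$. The parameter $\lambda$ will account for strands running alongside $\alpha$. If $\alpha$ and $\beta$ are disjoint, then
\begin{equation}\label{sum}
w_\lambda(\alpha\cup\beta)=w_\lambda(\alpha)+w_\lambda(\beta)+\cross\alpha\beta+\cross\beta\alpha .
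\end{equation}

\begin{lemma}\label{arc}
Suppose that a position of a tangle is the disjoint union of a strand $a$ and other strands $\sigma$. Then $\cross a\sigma+\cross\sigma a\ge|\pd\sigma|$. If equality holds and $\sigma\neq\emptyset$, then $\sigma$ has no minimum below the top of $a$, and the lowest critical point of $a\cup\sigma$ is a maximum.
\end{lemma}
\begin{proof}
Let the top of $a$ have height $t$, and let $\sigma$ have $m$ critical points below $t$. Then $\cross\sigma a\ge2m$ and $\cross a\sigma\ge|\sigma|_t\ge|\pd\sigma|-2m$. The last inequality is strict if one of the $m$ points is a minimum. If the lowest critical point of $a\cup\sigma$ is a minimum of $a$, it contributes a further $|\pd\sigma|$ to $\cross a\sigma$.
\end{proof}

A \emph{chamber} is a pair $(V,\sigma)$ in which $\sigma$ consists of arcs, and either $V$ is a ball, or $V=S^2\times I$ and at least four arcs join its two boundary spheres. In a chamber, every sphere with at most two punctures bounds a ball.

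\begin{lemma}\label{split}
Let $D$ be a properly embedded disk in a chamber $(V,\sigma)$, disjoint from $\sigma$. Every incompressible sphere $P$ with punctures can be isotoped off $D$. In particular, a sphere that meets strands on both sides of $D$ is compressible.
\end{lemma}
\begin{proof}
A curve of $P\cap D$ that is innermost in $D$ bounds an unpunctured disk in $P$. As $V\setminus\sigma$ is irreducible, it can be removed by an isotopy.
\end{proof}

We will use the following result of Wu, in the form given by Tomova.

\begin{theorem}[{\cite[Lemma 2]{Wu}, \cite[Lemma 3.2]{To}}]\label{wu}
Suppose that a level $P$ of a knot $k$ has a compressing disk above it, which divides the strands above $P$ into $\alpha$ and $\beta$. Then there is an isotopy of $k$, supported above $P$, at the end of which $h|_k$ is unchanged and $\alpha$ and $\beta$ are separated by a vertical disk. In particular, they may then be moved vertically independently of each other.
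\end{theorem}

A \emph{local knot} in a chamber is a ball that meets $\sigma$ in one knotted arc. To \emph{tie in} a knot $J$ is to replace a ball containing one unknotted arc by a ball containing an arc of type $J$. We allow either orientation and either mirror image of $J$. The next statement is a special case of the uniqueness of roots of knotted graphs, due to Hog-Angeloni and Matveev. We need it only for patterns in which some $b_j$ equals $2$.

\begin{theorem}[{\cite[Section 5]{HM}}]\label{roots}
Every chamber is obtained from a chamber without local knots by tying in finitely many prime knots. The latter chamber and the collection of prime knots are unique up to homeomorphism.
\end{theorem}

Finally, let $E$ be a small disk in a sphere $\Sigma$, and let $E'$ be a small disk with $E'\cap\Sigma=\pd E'=\pd E$. Replacing $E$ by $E'$ is called a \emph{swap}. Suppose that both sides of $\Sigma$ are chambers. Then $E\cup E'$ bounds a ball in one of them, and this ball contains at most one arc. If it is not a local knot, the swap is an isotopy of $\Sigma$. Otherwise the swap unties a local knot from one side and ties it into the other.

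\section{Restrictions on compressible thin levels}\label{restrict}

In this section $k$ is a thin position of a knot. The arguments are variations on those of \cite{Wu} and \cite[Sections 4 and 8]{To}. We include them because we need a slightly different statement.

\begin{lemma}\label{four}
Suppose that a compressing disk above a thin level $P$ divides the strands above $P$ into two parts. Then each part has at least four endpoints.
\end{lemma}
\begin{proof}
Otherwise one part is a single arc $a$, which determines a connected summand of $k$. Let $\sigma$ be the other part. Replace $a$ by an unknotted arc with one maximum just above $P$. Then remove the highest maximum of $\sigma$, and attach a copy of $a$ there, above everything else. With the appropriate choice of attachment, this is another position of the same knot. Its critical points above $P$ contribute
\[
(|\pd\sigma|+1)+(w(\sigma)-1)+w(a)
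\]
to the width. The lowest critical point of $k$ above $P$ is a minimum, so \eqref{sum} and Lemma \ref{arc} show that $w(a\cup\sigma)$ is strictly larger than this. Thus $k$ is not thin, a contradiction.
\end{proof}

\begin{proposition}\label{necessary}
Suppose that a thin level $P$ of $k$ has a compressing disk above it. Then there is a thin level $P'$ above $P$ such that $4\le|P'|\le|P|-4$ and every thin level between $P$ and $P'$ is compressible. The same holds with ``below'' in place of ``above''.
\end{proposition}
\begin{proof}
Let $\alpha$ and $\beta$ be the two parts above $P$, labeled so that the top of $\alpha$, at height $t$, is lower than the top of $\beta$. Every regular level between $P$ and height $t$ meets both parts, so it is compressible by Lemma \ref{split}. Let $P'$ be a level just above $t$. The remaining assertions depend only on $h|_k$, so by Theorem \ref{wu} we may assume that the disk is vertical.

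Choose a regular value $r\in[h(P),t)$ that minimizes $|\beta|_r$. Push all critical points of $\alpha$ lying above $r$ down to just above $r$. This does not increase $\cross\alpha\beta$, and it decreases $\cross\beta\alpha$ if $\beta$ has a critical point between $r$ and $t$. Since $k$ is thin, $\beta$ has no such point. By Lemma \ref{four},
\[
|P'|=|\beta|_t=|\beta|_r\le|\pd\beta|\le|P|-4 .
\]

Let $p$ be the highest minimum of $k$ below $t$. It lies above $P$, because $P$ is thin. Consider the string of consecutive maxima that follows $p$; it includes the top of $\alpha$. If one of these maxima were not in the same part as $p$, the lowest such maximum could be pushed below $p$, reducing the width. So the whole string lies in $\alpha$ and ends at height $t$. There is a further critical point, since $\beta$ reaches higher, and it must be a minimum. Hence $P'$ is thin.

Let $P''$ be the thin level immediately below $P'$, which may be $P$. The vertical disk compresses $P''$, so $\beta$ meets $P''$ at least four times by Lemma \ref{four}. As $\beta$ has no maximum between $P''$ and $P'$, we get $|P'|\ge4$.
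\end{proof}

\begin{remark}\label{thick}
The thick widths cannot be prescribed freely along with the pattern. Suppose that the thick and thin levels of a thin position have widths $a,8,12,4,6$, from bottom to top. If the level of width $8$ were compressible, then by the proof above the critical points on the two sides of the level of width $4$ would lie in different parts $\alpha$ and $\beta$. Exchanging their heights would give the widths $a,8,10,4,8$, which is thinner.
\end{remark}

\section{Bridge surfaces and distance}\label{distance}

The \emph{curve graph} of a sphere $\Sigma$ with at least six punctures has a vertex for each isotopy class of essential curves, and an edge for each two classes with disjoint representatives. Suppose that $\Sigma$ lies in a pair and is compressible to both sides. Its \emph{distance} $d(\Sigma)$ is the distance in this graph between the curves bounding compressing disks on one side and those bounding compressing disks on the other. Let $\D^-$ and $\D^+$ be the sets of curves that bound c-disks on the two sides, and let $d_c(\Sigma)$ be the distance between them.

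\begin{theorem}[\cite{BTY}]\label{exist}
For every $b\ge3$ there are knots in $S^3$ having bridge spheres with $2b$ punctures and arbitrarily large distance.
\end{theorem}

\begin{lemma}\label{cdist}
We have $d_c(\Sigma)\ge d(\Sigma)-2$.
\end{lemma}
\begin{proof}
Given a c-disk $E$, choose a compressing disk $D$ on the same side that meets $E$ in as few components as possible. If they meet, then an innermost circle or an outermost arc of $D\cap E$ cuts off an unpunctured disk from $E$. Surgering $D$ along it yields a compressing disk with fewer intersections. So $\pd E$ is disjoint from $\pd D$.
\end{proof}

The rest of this section adapts the sweep-out arguments of Bachman and Schleimer \cite{BS}, Johnson \cite{Jo}, and Johnson and Tomova \cite{JT} to positions that need not be bridge positions. \emph{We assume throughout that $\Sigma$ lies in the interior of a pair $(N,\tau)$, has $x\ge8$ punctures, is compressible to both sides, and satisfies $d_c(\Sigma)>4x$.}

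A \emph{family} consists of spheres $\Sigma_s$, $0\le s\le1$, which are isotopic to $\Sigma$ and fill a product region meeting $\tau$ in $I$-fibers. We use the product structure to identify curves on all the $\Sigma_s$. Let $F$ be a properly embedded small disk, a sphere with at most $x$ punctures, or a critical level of a position whose regular levels have width at most $x$. We say that $F$ is \emph{well placed} if
\begin{enumerate}
\item[(i)] each $F\cap\Sigma_s$ contains at most two punctures and at most two points of tangency, each of Morse or birth--death type, and
\item[(ii)] $F$ misses a curve $e_0\subset\Sigma_0$ in $\D^-$ and a curve $e_1\subset\Sigma_1$ in $\D^+$.
\end{enumerate}

There is a family for which a given $F$ is well placed. There is also a family, missing the poles, for which all levels of a given position as above are well placed. To see this, take a compressing disk on each side of $\Sigma$. Extend a collar of $\Sigma$ across a neighborhood of each disk, until all that remains of the neighborhood is a thin tube around an arc. The meridians of the two tubes lie in $\D^-$ and $\D^+$. In the first case, choose a point of each arc that is not on $F$. In the second, choose two points of each arc at different heights. If the tubes are thin enough, the meridians around these points give (ii). A small perturbation now gives (i). In the second case, one makes $h|_{\Sigma_s}$ a generic one-parameter family of functions in the sense of Cerf \cite{Ce}, with no three punctures of any $\Sigma_s$ at the same height.

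\begin{lemma}\label{core}
If $F$ is well placed, then for some $s$ the set $F\cap\Sigma_s$ lies in the interior of a union of disjoint small disks in $\Sigma_s$.
\end{lemma}
\begin{proof}
Suppose not. Let $A_s$ be a regular neighborhood of $F\cap\Sigma_s$ in $\Sigma_s$, containing no additional punctures. We claim that some curve of $\pd A_s$ is essential. Otherwise the maximal small disks bounded by curves of $\pd A_s$ are disjoint, and by our supposition their complement is a component of $A_s$. By (i), this component has at most four boundary curves and at most two punctures. Then $x\le6$, a contradiction.

Thus for each $s$ there is an essential curve $e_s\subset\Sigma_s$ missing $F$. For $s=0,1$ we take the curves in (ii). Call $s$ \emph{regular} if $F$ is transverse to $\Sigma_s$ and $F\cap\Sigma_s$ contains no puncture. The regular values are dense. For regular $s$, let $C_s$ be the set of classes of curves in $F\cap\Sigma_s$ that are essential in $\Sigma_s$. It is nonempty by the claim. Let $\delta(s)$ be the distance from $\D^-$ to $C_s$.

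If $s'$ is regular and close to $s$, then $C_{s'}$ is disjoint from $e_s$. By compactness there is a finite sequence of regular values along which $\delta$ starts at most $1$, ends at least $d_c(\Sigma)-1\ge4x$, and changes by at most $2$ at each step. So for $j=1,\dots,x$ there is a regular $s_j$ with $\delta(s_j)\in\{4j-2,4j-1\}$. The curves of $C_{s_j}$ have distance between $4j-2$ and $4j$ from $\D^-$. Therefore the sets $C_{s_j}$ are pairwise disjoint, and they miss $\D^-\cup\D^+$. If $F$ is a critical level, replace it by a nearby regular level; this does not change these sets.

Surger $F$ along small disks in the spheres $\Sigma_{s_j}$, to get a surface $F'$ that meets them only in the essential curves. None of these curves bounds a small disk in $F'$, since an innermost such disk would be a c-disk for some $\Sigma_{s_j}$. If $F$ is a small disk, this is already a contradiction, since then every curve in $F'$ bounds a small disk.

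So $F'$ is a union of spheres. Choose a curve of $F'\cap\Sigma_{s_j}$ for each $j$. Suppose that two of the chosen curves cobound an unpunctured annulus in $F'$. The intersection curves cut it into subannuli. One of these joins two different spheres $\Sigma_{s_i}$ and $\Sigma_{s_j}$ and lies in the product region between them. It gives a homotopy, and hence an isotopy, between curves of $C_{s_i}$ and $C_{s_j}$, which is impossible. Thus $F'$ contains $x$ disjoint, pairwise nonparallel essential curves.

A sphere with $p$ punctures contains at most $\max(p-3,0)$ such curves. By \eqref{surg}, the sum of this quantity over all components does not increase under surgery. Hence $x\le x-3$, a contradiction.
\end{proof}

The conclusion of Lemma \ref{core} persists when $s$ is changed slightly, so we obtain the following.

\begin{proposition}\label{fixed}
If $F$ is a properly embedded small disk or a twice-punctured sphere, then after an isotopy, $F$ meets $\Sigma$ transversely in curves that are inessential in $\Sigma$.
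\end{proposition}

\begin{proposition}\label{levels}
Suppose that $(N,\tau)$ is a position of a knot or tangle whose regular levels all have width at most $x$. Then some level has width exactly $x$ and is obtained from $\Sigma$ by isotopies and swaps.
\end{proposition}
\begin{proof}
Choose a family for which all levels are well placed. Say that $\Sigma_s$ is \emph{mostly above} $t$ if $h>t$ on the complement of the interiors of some disjoint small disks in $\Sigma_s$. Define \emph{mostly below} in the same way. Both conditions are open in $(s,t)$.

Let $U$ be the set of $t\in h(N)$ for which some $\Sigma_s$ is mostly above $t$, and let $L$ be the set for which some $\Sigma_s$ is mostly below $t$. They are open, and each contains an endpoint of $h(N)$. The complement of a union of disjoint disks is connected, so Lemma \ref{core} shows that $U\cup L=h(N)$. Hence $U$ and $L$ intersect. We may therefore choose a regular level $P=h^{-1}(t)$, and distinct $s,s'$ that are regular for $P$, with $\Sigma_s$ mostly above $t$ and $\Sigma_{s'}$ mostly below $t$.

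Choose points $p\in\Sigma_s$ and $p'\in\Sigma_{s'}$ outside the small disks. They are separated by $P$. Surger $P$ inside the small disks until it misses $\Sigma_s\cup\Sigma_{s'}$. This preserves its mod $2$ intersection number with an arc from $p$ to $p'$. So some resulting sphere $Q$ lies between $\Sigma_s$ and $\Sigma_{s'}$ and separates them. It meets all $x$ strands of the product region, and by \eqref{surg},
\[
x\le|Q|\le|P|\le x .
\]
Thus $Q$ meets each strand exactly once. It is incompressible in the product region, since a compression would yield a sphere that separates the ends and has fewer than $x$ punctures. By \cite[Proposition 3.1]{Wa}, $Q$ is isotopic to $\Sigma$. Finally, none of the surgeries leading from $P$ to $Q$ reduced the number of punctures. Each of them therefore replaced a small disk by a small disk, and its inverse is a swap.
\end{proof}

\section{Knots modeled on trees}\label{construct}

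By a \emph{tree} we mean a finite rooted tree with the following data. The children of each vertex are divided into two ordered lists, the \emph{forward} and the \emph{backward} children. Each vertex $v$ has an even \emph{size} $s_v$, which is $0$ for the root and at least $4$ for all other vertices. We write $T_v$ for the subtree formed by $v$ and its descendants.

Fix a finite list of trees, and let $\Lambda$ be the sum of all the sizes. Order all the vertices so that each tree of the list occupies an interval, each vertex follows its descendants, and $T_u$ precedes $T_{u'}$ whenever $u$ precedes $u'$ in a list of children. In this order, choose even \emph{weights} $x_v$ satisfying
\begin{equation}\label{weights}
x_v>y_v+\Lambda+8,\qquad\text{where}\qquad y_v=\sum_{u<v}x_u(x_u+\Lambda).
\end{equation}

We now define a pair $(N_v,\tau_v)$ for each vertex $v$, together with a \emph{standard position}. It will be a knot if $s_v=0$, and otherwise a tangle with $s_v$ endpoints. Assume that this has been done for the children of $v$.

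By Theorem \ref{exist}, there is a knot $K_v$ with a bridge sphere $\Sigma_v$ such that $|\Sigma_v|=x_v$ and $d(\Sigma_v)>4x_v+2$. Draw $K_v$ as a plat in $\R^2\times\R\subset S^3$, with $\Sigma_v$ level and with all the braiding very close to $\Sigma_v$. Then modify it as follows.
\begin{enumerate}
\item Let $u_1,\dots,u_m$ be the forward children of $v$. Choose disjoint vertical cylinders above $\Sigma_v$, one for each child $u$, containing $s_u/2$ of the upper arcs and missing the others. Inside the cylinder of $u$, take a ball $B_u$ around the maxima. Replace its contents by a shrunken copy of the standard position of $\tau_u$, attached by a braid chosen so that the endpoints are paired as before.
\item Adjust heights so that the maxima of the unused upper arcs come first. They are followed by the critical points of $\tau_{u_1}$, then by those of $\tau_{u_2}$, and so on.
\item Do the same below $\Sigma_v$, upside down, with the backward children.
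\item If $s_v>0$, take $s_v/2$ of the remaining lower arcs and pull their minima below everything else. Delete an open ball $h^{-1}(-\infty,r)$ containing only these critical points.
\end{enumerate}
Since $x_v>\Lambda$, at least one arc on each side is left unused. Since the pairings are preserved, the result is a knot or a tangle as required. The knots obtained in this way will be called \emph{standard knots}.

Let $V_v^+$ and $V_v^-$ be the upper and lower sides of $\Sigma_v$. Both are chambers. The tangle $V_v^+$ is a \emph{split union} of unknotted arcs and the tangles of the forward children, meaning that disjoint disks cut off a ball around each of these. In $V_v^-$ there are $s_v$ strands $\theta$ joining $\Sigma_v$ to $\pd N_v$. They form a product once the other strands are erased. If the deleted ball is put back, the other strands form a split union of unknotted arcs and the tangles of the backward children.

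The critical points of the standard position fall into \emph{blocks}, one for each vertex of $T_v$. Each block is a nonempty string of minima followed by a nonempty string of maxima, so the thin levels are the levels between consecutive blocks. The block of a vertex $u$ is joined to the block of its parent, or to $\pd N_v$ if $u=v$, by a \emph{cable} of $s_u$ monotone strands. The width of a thin level is the sum of the sizes of the cables that cross it. We call a thin level \emph{simple} if only one cable crosses it.

\begin{lemma}\label{props}
For each vertex $v$, the following hold in $(N_v,\tau_v)$.
\begin{enumerate}
\item $d_c(\Sigma_v)>4x_v$, and this remains true after knots are tied in away from $\Sigma_v$.
\item The sphere $\pd N_v$ (if $s_v>0$) and the spheres $\pd B_u$, for $u$ a child of $v$, are c-incompressible.
\item Neither side of $\Sigma_v$ has a local knot. If $s_v>0$, then $\tau_v$ has no local knot, and if $s_v=0$, then $\tau_v$ is a prime knot.
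\end{enumerate}
\end{lemma}
\begin{proof}
Assume that the lemma holds for the children of $v$. Let $S$ be one of the spheres in (2). We first observe that $S$ has no c-disk lying between $S$ and $\Sigma_v$. Indeed, if we keep only the strands joining $S$ to $\Sigma_v$, then the region of $S^3$ between these spheres is a product. In it, a curve of $S$ that bounds a small disk is null-homotopic or peripheral.

(1) The unused arcs provide compressing disks on both sides of $\Sigma_v$. Let $E$ be a c-disk for $\Sigma_v$. Surgery makes $E$ disjoint from the twice-punctured spheres around any knots that were tied in, so we may ignore these knots. After further surgery, $E$ meets the spheres $\pd B_u$ only in curves that are essential in them. If any such curve remained, an innermost disk of $E$ would be a c-disk for some $\pd B_u$. This disk cannot lie inside $B_u$, by induction, and it cannot lie outside, by our observation. So $E$ misses the balls $B_u$ and is a c-disk for $\Sigma_v$ in $(S^3,K_v)$. Now Lemma \ref{cdist} applies.

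(2) Let $E$ be a c-disk for $S$. If $S=\pd B_u$, then $E$ lies outside $B_u$ by induction, and we delete the interior of $B_u$. In either case $E$ is now properly embedded, and $\Sigma_v$ still satisfies the assumptions of Section \ref{distance}. By Proposition \ref{fixed} and surgery, $S$ has a c-disk disjoint from $\Sigma_v$. This contradicts our observation.

(3) A local knot in $V_v^\pm$ lies on an unused arc, on the tangle of a child, or on $\theta$. It remains a local knot when the other strands are erased. An unknotted arc has no local knots, and neither does a product with at least two strands. The tangle of a child has none by induction. This proves the first assertion, and it follows that every swap of $\Sigma_v$ is an isotopy.

Let $F$ be a twice-punctured sphere. By Proposition \ref{fixed}, we may assume that every curve of $F\cap\Sigma_v$ bounds a small disk in $\Sigma_v$. Every such curve also bounds a small disk in $F$. Swaps along innermost small disks of $F$ make $\Sigma_v$ disjoint from $F$. Then $F$ bounds a ball in one side of $\Sigma_v$, and the arc in this ball is unknotted. Finally, if $s_v=0$, then $\tau_v$ is nontrivial by Proposition \ref{levels}.
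\end{proof}

\section{Thin position of standard knots}\label{thin}

We now show that standard positions are thin. For a vertex $v$ and $\lambda\ge0$, let $W_\lambda(v)$ be the value of $w_\lambda$ on the standard position of $\tau_v$, and let
\[
\Phi_\lambda(v)=\frac{x_v^2}{2}-\frac{s_v^2}{4}+\lambda\Bigl(x_v-\frac{s_v}{2}\Bigr).
\]
The first lemma says that $\Sigma_v$ appears as a level of every position that is nearly thin.

\begin{lemma}\label{recog}
Let $\kappa$ be a position of a pair obtained from $\tau_v$ by tying in a finite collection $\J$ of prime knots, and suppose that $w_\lambda(\kappa)\le\Phi_\lambda(v)+y_v$. Then $w_\lambda(\kappa)\ge\Phi_\lambda(v)$, and $\kappa$ has a level $H$ of width $x_v$. The sides of $H$ are homeomorphic to $V_v^+$ and $V_v^-$, with each member of $\J$ tied into one of them. If $\J$ is empty, then $H$ is isotopic to $\Sigma_v$.
\end{lemma}
\begin{proof}
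Suppose that $\kappa$ has a regular level of width $a\ge s_v$. Below it there are critical levels with $s_v+1,s_v+3,\dots,a-1$ points, and above it there are critical levels with $a-1,a-3,\dots,1$ points. Hence
\[
w_\lambda(\kappa)\ge\frac{a^2}{2}-\frac{s_v^2}{4}+\lambda\Bigl(a-\frac{s_v}{2}\Bigr).
\]
For $a\ge x_v+2$, the right side exceeds $\Phi_\lambda(v)+2x_v$, contrary to the hypothesis and \eqref{weights}. So all regular levels have width at most $x_v$. By Lemma \ref{props}(1) and Proposition \ref{levels}, some level $H$ of width $x_v$ is obtained from $\Sigma_v$ by isotopies and swaps. Taking $a=x_v$ above gives $w_\lambda(\kappa)\ge\Phi_\lambda(v)$.

By Lemma \ref{props}(3) and Theorem \ref{roots}, each swap only moves some members of $\J$ from one side to the other. If $\J$ is empty, each swap is an isotopy.
\end{proof}

Call $\lambda\ge0$ \emph{admissible} for a set of vertices if $\lambda$ plus the sum of their sizes is at most $\Lambda$. Let $\J$ be a set of standard knots whose trees precede $T_v$. Identifying each knot with its root, we put
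\[
\|\J\|=\sum_{J\in\J}\bigl(W_0(J)-2\bigr).
\]

Suppose that $\lambda$ is admissible for $T_v$. In the standard position of $\tau_v$, the block of a vertex $u$ has at most $x_u$ critical points, and each contributes at most $x_u+\Lambda$ to $w_\lambda$. No cable runs past the block of $v$ itself, so the count in the preceding proof shows that this block contributes at most $\Phi_\lambda(v)$. All other vertices of $T_v$, and all vertices of the trees of $\J$, precede $v$. Therefore
\begin{equation}\label{budget}
W_\lambda(v)+\|\J\|\le\Phi_\lambda(v)+y_v .
\end{equation}

\begin{proposition}\label{width}
Let $\lambda$ and $\J$ be as above, and let $\kappa$ be a position of a pair obtained from $\tau_v$ by tying in $\J$. Then
\[
w_\lambda(\kappa)\ge W_\lambda(v)+\|\J\| .
\]
Suppose that $\J$ is empty and equality holds. Then, after turning $\kappa$ upside down if necessary when $s_v=0$, it has the same sequence of maxima and minima as the standard position. Moreover, a thin level of $\kappa$ is incompressible if and only if the corresponding level of the standard position is simple.
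\end{proposition}
\begin{proof}
We assume the proposition for all vertices preceding $v$, and proceed in four steps.

\smallskip\noindent\emph{Step 1: Knots tied into trivial strands.}
Let $\J'\subset\J$. Every position of a connected sum of the members of $\J'$ has width at least $\|\J'\|+2$. This is clear if $\J'$ is empty. Otherwise it is the inductive hypothesis for the last member of $\J'$, with the other members tied in.

Now let $a$ be a position of an unknotted arc with $\J'$ tied in. Closing it up with one minimum increases $w$ by $1$, so
\begin{equation}\label{onearc}
w_\lambda(a)\ge1+\lambda+\|\J'\| .
\end{equation}
Next let $\theta$ lie between two levels, and suppose that it is homeomorphic to a product of an even number of strands with $\J'$ tied in. Group its strands in twos. Closing up two strands with one maximum and one minimum increases $w$ by $2$, and it gives a connected sum of the knots tied into them. Adding over the groups gives
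\begin{equation}\label{through}
w(\theta)\ge\|\J'\| .
\end{equation}

\smallskip\noindent\emph{Step 2: Split unions.}
Let $u_1,\dots,u_m$ be an initial segment of one of the two lists of children of $v$. In this step, $\lambda$ is any number admissible for $T_{u_1}\cup\dots\cup T_{u_m}$. Consider the split union of $\mu$ unknotted arcs and $\tau_{u_1},\dots,\tau_{u_m}$. Let $F_\lambda(\mu,m)$ be its $w_\lambda$ when it is arranged as in Section \ref{construct}. We claim that every position $\sigma$ of this split union, with some $\J'\subset\J$ tied in, satisfies
\begin{equation}\label{union}
w_\lambda(\sigma)\ge F_\lambda(\mu,m)+\|\J'\| .
\end{equation}
We also claim the following when $\J'$ is empty and equality holds. The critical points of $\sigma$ are, in order, one maximum on each unknotted arc, then those of $\tau_{u_1}$, then those of $\tau_{u_2}$, and so on. Moreover, each $\tau_{u_i}$, taken by itself, is in a position that gives equality in the proposition for some admissible parameter.

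We use induction on $\mu+m$. The case $\mu=0$, $m\le1$ is trivial or is the main inductive hypothesis.

Suppose that $\mu>0$. Write $\sigma=a\cup\sigma'$, where $a$ is one of the $\mu$ arcs. We have
\[
F_\lambda(\mu,m)=F_\lambda(\mu-1,m)+|\pd\sigma'|+1+\lambda .
\]
So \eqref{union} follows from \eqref{sum}, \eqref{onearc}, Lemma \ref{arc} and the claim for $\sigma'$. In the case of equality, $a$ has a single critical point, which lies below every minimum of $\sigma'$. The first critical point of each $\tau_{u_i}$ is a minimum, by the main inductive hypothesis, so the order is as claimed.

Suppose that $\mu=0$ and $m\ge2$, and put $u=u_m$. Write $\sigma=\alpha\cup\beta$, where $\beta$ consists of the strands of $\tau_u$. Here
\[
F_\lambda(0,m)=F_{\lambda+s_u}(0,m-1)+W_\lambda(u).
\]
We may assume that $w_\lambda(\sigma)\le F_\lambda(0,m)+\|\J'\|$. In the arrangement defining $F_\lambda(0,m)$, no cable runs past the block of $u$, and all other vertices involved precede $u$. So, just as in \eqref{budget},
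\[
w_\lambda(\beta)\le w_\lambda(\sigma)\le\Phi_\lambda(u)+y_u .
\]
Erase $\alpha$ and apply Lemma \ref{recog} to $\beta$. We find that $w_\lambda(\beta)\ge\Phi_\lambda(u)$, that some level $H$ meets $\beta$ in $x_u$ points, and that $s_u$ strands of $\beta$ run from the bottom level to $H$.

At least $(x_u-s_u)/2$ critical points of $\beta$ lie below $H$. If $\alpha$ reached $H$, each of them would contribute at least $2$ to $\cross\beta\alpha$. By \eqref{sum} and \eqref{weights}, we would then have
\[
w_\lambda(\sigma)\ge\Phi_\lambda(u)+x_u-s_u>\Phi_\lambda(u)+y_u ,
\]
a contradiction. So $\alpha$ lies below $H$, where every level meets $\beta$ at least $s_u$ times. Thus $\cross\alpha\beta\ge s_u\,c(\alpha)$, and
\[
w_\lambda(\sigma)\ge w_{\lambda+s_u}(\alpha)+w_\lambda(\beta)+\cross\beta\alpha .
\]
Now \eqref{union} follows from the claim for $\alpha$ and the proposition for $u$. Equality forces equality for both parts, and also $\cross\beta\alpha=0$. The latter says that all critical points of $\beta$ lie above $\alpha$. This completes Step 2.

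\smallskip\noindent\emph{Step 3: The inequality.}
We may assume that $w_\lambda(\kappa)\le W_\lambda(v)+\|\J\|$. By \eqref{budget}, Lemma \ref{recog} provides a level $H$. The side of $H$ corresponding to $V_v^+$ is the upper one; this is automatic if $s_v>0$, and otherwise we turn $\kappa$ upside down if necessary.

Let $\sigma^+$ be the part of $\kappa$ above $H$. The part below $H$ is $\theta\cup\sigma^-$, where $\theta$ consists of the $s_v$ strands that reach $\pd N_v$. Every critical level of $\sigma^-$ meets $\theta$ at least $s_v$ times, so
\[
w_\lambda(\kappa)\ge w_\lambda(\sigma^+)+w_{\lambda+s_v}(\sigma^-)+w(\theta).
\]
For the standard position this is an equality, with $w(\theta)=0$. Apply \eqref{union} to $\sigma^+$, and also to $\sigma^-$ regarded as an upside-down tangle in the ball of $S^3$ below $H$. Apply \eqref{through} to $\theta$. Adding the results gives $w_\lambda(\kappa)\ge W_\lambda(v)+\|\J\|$.

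From now on, suppose that $\J$ is empty and equality holds. Then $\theta$ has no critical points, and equality holds in \eqref{union} for $\sigma^+$ and $\sigma^-$. By Step 2 and induction, the maxima and minima of $\kappa$ occur in the standard order.

\smallskip\noindent\emph{Step 4: Compressibility.}
Since $H$ is isotopic to $\Sigma_v$, we identify the two. We first consider the thin levels above $H$. There are none unless $v$ has forward children $u_1,\dots,u_m$ with $m\ge1$. Let $u=u_m$, let $\beta$ consist of the strands of $\tau_u$ in $V_v^+$, and let $P$ be the thin level just below the critical points of $\beta$.

A thin level strictly between $H$ and $P$ meets both $\beta$ and $\tau_{u_{m-1}}$. It is compressible by Lemma \ref{split}, and the corresponding standard level is not simple.

The level $P$ meets only $\beta$ and corresponds to a simple level. We show that it is incompressible. If the other strands of $V_v^+$ are erased, then $P$ is parallel to the boundary of a copy of $(N_u,\tau_u)$. By Lemma \ref{props}(2), it has no compressing disk in $V_v^+$ missing $\beta$, and so it has none in $V_v^+$ missing $\kappa$. By Lemma \ref{split}, we can isotope $P$ in $V_v^+$ off the disk that cuts off $\beta$, and then into $B_u$. By Lemma \ref{props}(2), $\pd B_u$ is incompressible in $N_v$. Any compressing disk for $P$ could therefore be surgered into $B_u\subset V_v^+$, so there is none.

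Above $P$, the position $\kappa$ consists of $\beta$ alone, and it is a position of $\tau_u$ for which equality holds. Since $P$ is incompressible, a level above $P$ is compressible in $N_v$ if and only if it is compressible in the ball above $P$. The inductive hypothesis thus covers these levels.

If $s_v=0$, the same argument applies below $H$. If $s_v>0$, every thin level below $H$ meets both $\theta$ and the tangle of the last backward child. A disk in $V_v^-$ separates these, so the level is compressible by Lemma \ref{split}. The corresponding standard level is not simple. This completes the proof.
\end{proof}

\section{Proofs of the main theorems}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a thin position has pattern $(b_1,\dots,b_n;C)$, and let $R$ be a run. Choose $j\in R$ with $b_j$ least. Proposition \ref{necessary} gives an index $i$ with $4\le b_i\le b_j-4$ such that all indices between $i$ and $j$ lie in $C$. By the choice of $j$, the index $i$ is not in $R$. So it is a neighbor of $R$, and \eqref{star} holds.

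Conversely, assume \eqref{star}, and suppose first that every $b_j$ is at least $4$. We build a tree with vertices $0,1,\dots,n$ whose blocks appear in this order, so that the $j$th thin level lies between blocks $j-1$ and $j$. The indices not in $C$ cut the vertices into groups. Each group is a single vertex, or is $\{p-1,\dots,q\}$ for a run $R=\{p,\dots,q\}$. We choose a \emph{spine vertex} in each group. A single vertex is its own spine vertex. For a run $R$, fix a neighbor $i$ as in \eqref{star}.
\begin{itemize}
\item If $i=q+1$, the spine vertex is $p-1$. For each $j\in R$, make $j$ a forward child of $j-1$, with size $b_j-b_i$.
\item If $i=p-1$, the spine vertex is $q$. Make $q-1$ a backward child of $q$, and for $p\le j<q$ make $j-1$ a forward child of $j$. For each $j\in R$, give $j-1$ the size $b_j-b_i$.
\end{itemize}
The spine vertex of the first group is the root. Every other spine vertex is the last forward child of the preceding one, and its size is $b_l$, where $l\notin C$ is the index separating their groups. All sizes other than that of the root are at least $4$.

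In the standard position, the blocks appear in the order $0,1,\dots,n$. For $l\notin C$, the $l$th thin level is crossed by one cable, of size $b_l$. For $j\in R$, the $j$th thin level is crossed by two cables, of sizes $b_j-b_i$ and $b_i$. Apply Proposition \ref{width} to the root, with $\lambda=0$ and $\J$ empty. It shows that the standard position is thin, and that every thin position has the required pattern up to turning upside down. The knot is prime by Lemma \ref{props}(3).

In general, cut the sequence $b_1,\dots,b_n$ at the entries equal to $2$. By \eqref{star}, these entries do not belong to $C$, and each of the resulting segments satisfies \eqref{star} by itself. Take the tree just constructed for each segment, using a single vertex for an empty segment. Choose weights for this list of trees, and let $J_1,\dots,J_r$ be the resulting standard knots.

Stack their standard positions in order. Join each to the next by deleting its highest maximum and the lowest minimum of the next, and connecting the loose ends by two monotone strands. This gives a position of a connected sum of $J_1,\dots,J_r$, with width
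\[
W_0(J_1)+\dots+W_0(J_r)-2(r-1).
\]
It is thin, by Proposition \ref{width} applied to the last knot in the order with the others tied in.

The new thin levels have width $2$ and are incompressible. Every other thin level is a thin level of some $J_l$. Tying in local knots away from a sphere does not affect its compressibility, since a compressing disk can be surgered off the twice-punctured spheres around them. So the pattern is $(b_1,\dots,b_n;C)$.

In all cases the last weight $x$ may be taken arbitrarily large, and the knot has width at least $x^2/2$. Hence we obtain infinitely many knots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take the following tree, in which every vertex other than the root has size $4$. The root has two forward children $u$ and $u'$, in this order. If $n\ge3$, there are further vertices $z_1,\dots,z_{n-2}$, where $z_1$ is a backward child of $u$ and $z_{i+1}$ is a forward child of $z_i$. In the standard position, the block of the root is lowest, and it is followed by those of
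\[
z_{n-2},\ \dots,\ z_1,\ u,\ u' .
\]
The $n$ thin levels have widths $8,12,\dots,12,4$, and only the last is simple. By Proposition \ref{width}, this position is thin, and every thin position has $n$ thin levels, of which $n-1$ are compressible. As before, the knot is prime, and varying the weight of the root gives infinitely many knots.

Let $P$ be one of the $n-2$ thin levels of width $12$ in the standard position. It meets the cylinders of $u'$ and $z_1$ in disks with four punctures each. These disks are disjoint, because the cylinder of $z_1$ lies inside the cylinder of $u$. The wall of the cylinder of $u'$ above $P$, capped off above $\tau_{u'}$, is a compressing disk above $P$. The wall of the cylinder of $z_1$ below $P$, capped off below $\tau_{z_1}$, is a compressing disk below $P$. Their boundaries are disjoint, so $P$ is strongly compressible.

Finally, consider any thin position with $n\ge2$ thin levels. By Proposition \ref{necessary}, a thin level of least width is incompressible, the highest thin level has no compressing disk above it, and the lowest has none below it. Thus at most $n-1$ thin levels are compressible, and at most $n-2$ are strongly compressible.
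\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} D. Bachman and S. Schleimer, \emph{Distance and bridge position}, Pacific J. Math. 219 (2005), 221--235.

\bibitem{BT} R. Blair and M. Tomova, \emph{Width is not additive}, Geom. Topol. 17 (2013), 93--156.

\bibitem{BTY} R. Blair, M. Tomova and M. Yoshizawa, \emph{High distance bridge surfaces}, Algebr. Geom. Topol. 13 (2013), 2925--2946.

\bibitem{BZ} R. Blair and A. Zupan, \emph{Knots with compressible thin levels}, Algebr. Geom. Topol. 15 (2015), 1691--1715.

\bibitem{Ce} J. Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES 39 (1970), 5--173.

\bibitem{Ga} D. Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. 26 (1987), 479--536.

\bibitem{HT} Q. He and S. A. Taylor, \emph{Links, bridge number, and width trees}, arXiv:2005.12388.

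\bibitem{HK} D. Heath and T. Kobayashi, \emph{Essential tangle decomposition from thin position of a link}, Pacific J. Math. 179 (1997), 101--117.

\bibitem{HM} C. Hog-Angeloni and S. Matveev, \emph{Roots in 3-manifold topology}, Geom. Topol. Monogr. 14 (2008), 295--319.

\bibitem{HRS} H. Howards, Y. Rieck and J. Schultens, \emph{Thin position for knots and 3-manifolds: a unified approach}, Geom. Topol. Monogr. 12 (2007), 89--120.

\bibitem{Jo} J. Johnson, \emph{Bounding the stable genera of Heegaard splittings from below}, J. Topol. 3 (2010), 668--690.

\bibitem{JT} J. Johnson and M. Tomova, \emph{Flipping bridge surfaces and bounds on the stable bridge number}, Algebr. Geom. Topol. 11 (2011), 1987--2005.

\bibitem{Th} A. Thompson, \emph{Thin position and bridge number for knots in the 3-sphere}, Topology 36 (1997), 505--507.

\bibitem{To} M. Tomova, \emph{Compressing thin spheres in the complement of a link}, Topology Appl. 153 (2006), 2987--2999. Numbering follows arXiv:math/0404282.

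\bibitem{Wa} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\bibitem{Wu} Y.-Q. Wu, \emph{Thin position and essential planar surfaces}, Proc. Amer. Math. Soc. 132 (2004), 3417--3421.

\end{thebibliography}

\end{document}
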